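\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Inn{Inn}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\rk{rk}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\fn{\mathfrak n}
\newcommand\fu{\mathfrak u}
\newcommand\Le{\mathfrak e}
\newcommand\Lf{\mathfrak f}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\spp{\mathfrak{sp}}

\begin{document}

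\title{$\Gamma$--symmetric spaces of compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C30, 53C35; 17B40, 55P62}

\keywords{$\Gamma$--symmetric space, Lie algebra grading, equivariant formality}

\begin{abstract}
We classify locally the $\Gamma$--symmetric spaces $G/K$ where $G$ is an exceptional compact Lie group or ${\rm Spin}(8)$ and $\Gamma$ ranges over all finite abelian groups. The classification rests on a theorem valid for every compact simple Lie algebra: a subalgebra is the fixed point set of an abelian group of automorphisms if and only if its Cartan subalgebra is. For exceptional $G$ and $\rk K\ge2$ we also determine the groups $\Gamma$ belonging to each space. As an application, all $\Gamma$--symmetric spaces with $G$ and $K$ compact and connected are formal, and we decide which of them have an equivariantly formal isotropy action. Some do not, which answers a question of Amann and Kollross.
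\end{abstract}

\maketitle

\section{Introduction and results}\label{Intro}

Lutz~\cite{lutz} proposed to replace the involution defining a symmetric space by a finite abelian group of automorphisms. On the level of Lie algebras this leads to the following notion.

\begin{definition}
Let $\Gamma$ be a finite abelian group and let $\g$ be a compact simple Lie algebra. A pair $(\g,\fk)$ is \emph{$\Gamma$--symmetric} if $\fk$ is the fixed point set $\g^A$ of a subgroup $A\subset\Aut(\g)$ isomorphic to~$\Gamma$. We call $\fk$ a \emph{multisymmetric} subalgebra if this holds for some $\Gamma$, the trivial group included.
\end{definition}

For cyclic $\Gamma$ these pairs are known from the work of Cartan, Wolf and Gray, and Kac, see \cite{wg} and \cite[Ch.~X]{helgason}. For $\Gamma=\Z_2\times\Z_2$ they were found by Bahturin and Goze~\cite{bg} in the classical case and by Kollross~\cite{kollross} for the exceptional algebras and $\so(8)$. Huang and Yu~\cite{hy} refined this classification, Yu~\cite{yu2} classified the elementary abelian $2$-subgroups of $\Aut(\g)$, and Miyashita~\cite{miyashita} constructed examples with $\Gamma=\Z_3\times\Z_3$. Equivalently, $\fk$ is the neutral component of a grading. All gradings are known for the classical types, $\g_2$ and $\Lf_4$, see \cite{ekbook,ek} and the references there. For $\Le_6$, $\Le_7$, $\Le_8$ one knows the fine gradings~\cite{de} and, by work of Yu~\cite{yuE}, the closed abelian subgroups $Q\subset\Aut(\g)$ with $\dim\g^Q=\dim Q$; in both situations the fixed point set is abelian. Elduque and Kochetov~\cite{ek} reduce the classification of arbitrary gradings to that of almost fine gradings and their Weyl groups.

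Our aim is to find all multisymmetric subalgebras, with no restriction on~$\Gamma$. Conjugacy always refers to $\Aut(\g)$. By a theorem of Borel and de Siebenthal~\cite{bds}, every subalgebra of maximal rank is multisymmetric. The first result extends this to arbitrary rank.

\begin{theorem}\label{ThTorus}
Let $\g$ be a compact simple Lie algebra and let $\fk$ be a subalgebra with Cartan subalgebra~$\fs$. Then $\fk$ is multisymmetric if and only if $\fs$ is. In this case, any subalgebra with Cartan subalgebra $\fs$ and the same roots as $\fk$ is conjugate to~$\fk$.
\end{theorem}

The relevant algebras $\fs$ are given in Table~\ref{TMain}, and for classical $\g$ in Proposition~\ref{PropClassical}. To read the table, fix a Cartan subalgebra $\ft\subset\g$ with simple roots $\alpha_i$ in Bourbaki's numbering. Then $\fs\subset\ft$ is defined by $\alpha_i=0$ for each node $i$ that is not listed and by $\alpha_i=\alpha_j$ for nodes in the same pair of braces. We write $\fl$ for the centralizer of $\fs$ and $\fl'=[\fl,\fl]$. The nonzero weights of $\fs$ on $\g_\C$ form a root system~$\Phi$; their multiplicities $m_\alpha$ are listed in order of increasing root length. A \emph{subsystem} of $\Phi$ is a reduced subset, possibly empty, which is invariant under the reflections in its own elements. It is \emph{closed} if it contains every root that is a sum of two of its elements.

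\begin{table}[ht]\small
\begin{tabular}{|l|c|l|c|c|c|c|c|}
\hline
Row & $\g$ & Nodes & $\fl'$ & $\Phi$ & $m_\alpha$ & $M$ & Classes\\ \hline\hline
1 & $\g_2$ & all & 0 & $G_2$ & 1, 1 & 0 & 6\\ \hline
2 & $\Lf_4$ & all & 0 & $F_4$ & 1, 1 & 0 & 24\\
3 & & 4 & $B_3$ & $BC_1$ & 8, 7 & & 3\\ \hline
4 & $\Le_6$ & all & 0 & $E_6$ & 1 & 0 & 21\\
5 & & 2, 4, \{3,5\}, \{1,6\} & 0 & $F_4$ & 2, 1 & $\Z_2$ & 33\\
6 & & 2, 4 & $2A_2$ & $G_2$ & 9, 1 & $\Z_3^2$ & 7\\
7* & & 1, 6 & $D_4$ & $A_2$ & 8 & $\Z_2^3$ & 3\\
8* & & 2, \{1,6\} & $A_3$ & $BC_2$ & 8, 6, 1 & $\Z_2^3$ & 10\\
9 & & 2 & $A_5$ & $BC_1$ & 20, 1 & & 3\\
10 & & \{1,6\} & $D_4$ & $BC_1$ & 16, 8 & & 3\\ \hline
11 & $\Le_7$ & all & 0 & $E_7$ & 1 & 0 & 47\\
12 & & 1, 3, 4, 6 & $3A_1$ & $F_4$ & 4, 1 & $\Z_2^2$ & 37\\
13* & & 1, 6, 7 & $D_4$ & $C_3$ & 8, 1 & $\Z_2^3$ & 13\\
14* & & 1, 6 & $D_4+A_1$ & $BC_2$ & 16, 8, 1 & $\Z_2^4$ & 10\\
15 & & 7 & $E_6$ & $A_1$ & 27 & & 2\\
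16 & & 1 & $D_6$ & $BC_1$ & 32, 1 & & 3\\
17 & & 6 & $D_5+A_1$ & $BC_1$ & 32, 10 & & 3\\ \hline
18 & $\Le_8$ & all & 0 & $E_8$ & 1 & 0 & 77\\
19* & & 1, 6, 7, 8 & $D_4$ & $F_4$ & 8, 1 & $\Z_2^3$ & 37\\
20* & & 7, 8 & $E_6$ & $G_2$ & 27, 1 & $\Z_3^3$ & 7\\
21* & & 1, 8 & $D_6$ & $BC_2$ & 32, 12, 1 & $\Z_2^5$ & 10\\
22 & & 8 & $E_7$ & $BC_1$ & 56, 1 & & 3\\
23 & & 1 & $D_7$ & $BC_1$ & 64, 14 & & 3\\ \hline
24 & $\so(8)$ & all & 0 & $D_4$ & 1 & & 8\\
25 & & 1, 2, \{3,4\} & 0 & $B_3$ & 2, 1 & & 12\\
26 & & 1, 2 & $2A_1$ & $B_2$ & 4, 1 & & 6\\
27 & & 2, \{1,3,4\} & 0 & $G_2$ & 3, 1 & & 7\\
28 & & 1 & $A_3$ & $A_1$ & 6 & & 2\\
29 & & 2 & $3A_1$ & $BC_1$ & 8, 1 & & 3\\ \hline
\end{tabular}
\medskip
\caption{Cartan subalgebras of multisymmetric subalgebras.}\label{TMain}
\end{table}

\begin{theorem}\label{ThMain}
Let $\g$ be a compact exceptional Lie algebra or $\so(8)$. A nonzero subalgebra is multisymmetric if and only if its Cartan subalgebra is conjugate to an algebra $\fs$ from Table~\ref{TMain}. For each row, passing to root systems gives a bijection from the conjugacy classes of these subalgebras to the $\Aut(\Phi)$-orbits of subsystems $\Delta\subset\Phi$ satisfying the following conditions.
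\begin{enumerate}
\item If $\fs=\ft$, then $\Delta$ is closed.
\item In rows 5 and 25, a base of $\Delta$ does not contain three mutually orthogonal short roots of~$\Phi$.
\end{enumerate}
The number of classes is given in the last column. Counting $0$ and $\g$, the algebras $\g_2$, $\Lf_4$, $\Le_6$, $\Le_7$, $\Le_8$, $\so(8)$ thus have exactly $7$, $28$, $81$, $116$, $138$, $39$ conjugacy classes of multisymmetric subalgebras, respectively.
\end{theorem}

To say which groups $\Gamma$ belong to a given pair, we attach to each $\alpha\in\Phi$ a subset $M_\alpha$ of the group $M$ in the table. For roots of minimal length let $M_\alpha=M$. If $\Phi$ is reduced, let $M_\alpha=\{0\}$ for the other roots. If $\Phi=BC_2$, choose a basis $c,x_1,\dots,x_{r-1}$ of $M=\Z_2^r$. Let $M_\alpha=\{c\}$ for the long roots, and for the roots of middle length let
\[
M_\alpha=\begin{cases}
\{0,x_1,\dots,x_{r-1}\}+\{0,c\} & (r=3,4),\\
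\{0,x_1,\dots,x_4,x_1+x_2+x_3+x_4\}+\{0,c\} & (r=5).
\end{cases}
\]

\begin{theorem}\label{ThGamma}
Let $\g$ be exceptional and let $\Gamma$ be a finite abelian group. Let $\fk$ be a subalgebra of rank at least two with Cartan subalgebra $\fs$ from Table~\ref{TMain} and root system~$\Delta$. Then $(\g,\fk)$ is $\Gamma$--symmetric if and only if there is an epimorphism $\varphi\colon\Z\Phi\oplus M\to\Gamma$, injective on $M$, such that
\[
\Delta=\{\alpha\in\Phi\mid\varphi(\alpha,x)=0\text{ for some }x\in M_\alpha\}.
\]
If $\Gamma$ is generated by two elements, then every $\Gamma$--symmetric pair $(\g,\fk)$ has $\rk\fk\ge2$.
\end{theorem}

This settles in particular all groups $\Z_m\times\Z_n$; for the pairs of~\cite{kollross} see Example~\ref{EgKlein}. The remaining subalgebras $\fk\cong0,\R,\spp(1)$ are classified by Theorem~\ref{ThMain}, but we do not list all groups $\Gamma$ that produce them.

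Amann and Kollross~\cite{ak} asked whether the isotropy action on $G/G_0^A$ is equivariantly formal for every abelian group $A$ of automorphisms of a compact connected Lie group, and whether this space is at least formal. Both properties are known for cyclic $A$~\cite{gn}, for $\Z_2\times\Z_2$ (see \cite{ak}; this was found independently by Noshari) and for $\Z_2\times\Z_k$~\cite{noshari}. We answer both questions.

\begin{theorem}\label{ThFormal}
Let $G$ be a compact connected Lie group, let $A\subset\Aut(G)$ be abelian and let $K$ be the identity component of~$G^A$. Then $G/K$ is formal. The action of $K$ on $G/K$ fails to be equivariantly formal if and only if $\g$ has a simple ideal $\g_i$, with stabilizer $A_i\subset A$, such that the Cartan subalgebra of $\g_i^{A_i}$ belongs to a starred row of Table~\ref{TMain}. This never happens if $A$ is generated by two elements. It does happen for the $\Z_2^3$--symmetric space ${\rm E}_8/{\rm F}_4$.
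\end{theorem}

In Section~\ref{Constructions} we determine the possible algebras~$\fs$. They could also be extracted from the lists in \cite{ekbook,de,yuE}, but we do not use those classifications. The main step is the proof of Theorem~\ref{ThTorus} in Section~\ref{Conjugacy}. Theorems~\ref{ThMain} and~\ref{ThGamma} are proved in Section~\ref{Classification} and Theorem~\ref{ThFormal} in Section~\ref{Formality}.

\section{Preliminaries}\label{Prelim}

Until Section~\ref{Formality}, $\g$ is compact and simple. Let $B$ be the Killing form and $x\mapsto\bar x$ the conjugation of $\g_\C$ with respect to~$\g$. For the Hermitian product $-B(x,\bar y)$, the adjoint of $\ad x$ is $-\ad\bar x$.

\begin{lemma}\label{LmClosure}
For any abelian subgroup $A\subset\Aut(\g)$, the algebra $\g^A$ is multisymmetric. If $\h$ is multisymmetric and $A'$ is an abelian subgroup of the corresponding connected group $H\subset\Inn(\g)$, then $\h^{A'}$ is multisymmetric. In particular, so is every subalgebra of maximal rank in~$\h$.
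\end{lemma}

\begin{proof}
The elements of finite order are dense in the closure of $A$, and finitely many of them suffice to cut out~$\g^A$. If $\h=\g^A$, then $A$ commutes with $H$ and $\h^{A'}=\g^{AA'}$. Finally, a connected subgroup of maximal rank in $H$ is the identity component of the centralizer of its centre~\cite{bds}.
\end{proof}

For the rest of this section let $\fs\ne0$ be abelian and multisymmetric, and let $S\subset\Inn(\g)$ be the corresponding torus. Let $Q\subset\Aut(\g)$ be any closed abelian subgroup with
\begin{equation}\label{EqQ}
S\subset Q,\qquad \g^Q=\fs.
\end{equation}
We have $\g_\C=\fl_\C+\sum_{\alpha\in\Phi}\g_\alpha$. The spaces $\g_\alpha$ generate an ideal, hence all of~$\g_\C$. Let $R_\alpha$ be the set of weights of $Q$ on $\g_\alpha$, written additively. The next lemma is well known, cf.\ \cite{abfp,elduque,ek}.

\begin{lemma}\label{LmRoots}
\begin{enumerate}
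\item Each $\chi\in R_\alpha$ has multiplicity one, and its weight space is spanned by a vector $e$ such that $(e,\alpha^\vee,-\bar e)$ is an $\mathfrak{sl}_2$-triple.
\item $\Phi$ is an irreducible, possibly nonreduced, root system. The normalizer of $\fs$ in $\Inn(\g)$ acts on $\fs$ as the Weyl group $W(\Phi)$.
\item If $\chi\in R_\alpha$ and $\psi\in R_\beta$, then $\psi-\langle\beta,\alpha^\vee\rangle\chi\in R_{s_\alpha\beta}$.
\item If $\chi,\chi'\in R_\alpha$, then $\chi'-\chi$ is a weight of $Q$ on~$\fl_\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e$ and $y$ have weights $\chi$ and $-\chi$, then $[e,y]\in\fs_\C$, so $[e,y]$ is $B(e,y)$ times the vector dual to~$\alpha$. Taking $y=-\bar e$ and rescaling gives the triple. If $B(e,y)=0$, then $y$ has $\alpha^\vee$-weight $-2$ and is killed by $\ad e$, so $y=0$. This proves~(1). The representation theory of these triples gives (3) and~(4), and shows that $\Phi$ is a root system whose reflections are induced by inner automorphisms. It is irreducible since $\g$ is simple. An inner automorphism preserving $\fs$ and a Weyl chamber fixes a point of that chamber. The centralizer of this point in $\Inn(\g)$ is connected with Lie algebra $\fl$, so it acts trivially on~$\fs$.
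\end{proof}

Let $\beta_1,\dots,\beta_p$ be a base of a subsystem $\Delta\subset\Phi$ and let $j\le p$. We call $(e_1,\dots,e_j)$ a \emph{frame} if $e_i\in\g_{\beta_i}$ and, with $f_i=-\bar e_i$,
\[
[e_i,f_k]=\delta_{ik}\beta_i^\vee\qquad(i,k\le j).
\]
Serre's relations then hold by $\mathfrak{sl}_2$-theory. Hence $\fs$ and the $e_i,f_i$ generate the complexification of a subalgebra of $\g$ with Cartan subalgebra $\fs$ and simple roots $\beta_1,\dots,\beta_j$. Conversely, every such subalgebra comes from a frame. A frame is \emph{homogeneous} if it consists of weight vectors of~$Q$. Given a frame $(e_1,\dots,e_{j-1})$, put
\[
V_j=\{x\in\g_{\beta_j}\mid[f_i,x]=0\text{ for all }i<j\}.
\]
With the convention $m_\gamma=0$ for $\gamma\notin\Phi$, we have
\begin{equation}\label{EqDim}
\dim V_j\ge m_{\beta_j}-\sum_{i<j}m_{\beta_j-\beta_i}.
\end{equation}

\begin{lemma}\label{LmFrame}
A homogeneous frame $(e_1,\dots,e_{j-1})$ with $V_j\neq0$ extends to a homogeneous frame $(e_1,\dots,e_j)$. The subalgebra defined by a homogeneous frame is multisymmetric.
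\end{lemma}

\begin{proof}
The space $V_j$ is $Q$-invariant, so it contains a weight vector, which we normalize as in Lemma~\ref{LmRoots}(1). For the second claim let $A\subset Q$ be the common kernel of the weights of the~$e_i$. Then $\g^A$ contains the subalgebra in question. Since the $\beta_i$ are linearly independent, $Q=AS$. Thus the centralizer of $\fs$ in $\g^A$ is $\g^Q=\fs$, and our subalgebra has maximal rank in~$\g^A$. Now use Lemma~\ref{LmClosure}.
\end{proof}

\section{Abelian fixed point sets and construction of examples}\label{Constructions}

We first bound the possibilities for $\fs$ by passing to a form of $\g_\C$ over a function field. This device comes from the theory of multiloop algebras, see Gille and Pianzola~\cite{gp}.

\begin{lemma}\label{LmTits}
Let $\fs=\g^A\ne0$ be abelian, where $A$ is finite abelian. If $\g$ is exceptional, then $\fs$ is conjugate to the algebra in one of rows 1--23. If $\g=\so(8)$ and the image of $A$ in the outer automorphism group has order three, then $\fs$ is conjugate to the algebra in row 27 or~29.
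\end{lemma}

\begin{proof}
Write $A$ as a product of $n$ cyclic groups and let it act faithfully on $E=\C(t_1,\dots,t_n)$, the $i$-th factor multiplying $t_i$ by roots of unity. Then $(\g_\C\otimes E)^A$ is a form of $\g_\C$ over the field $E^A$, and $\fs$ defines a split torus of its adjoint group. We claim that this split torus is maximal. Its centralizer has Lie algebra $(\fl_\C\otimes E)^A$. The split part of the central torus of the centralizer corresponds to the $A$-fixed part of the centre of $\fl$, which is~$\fs$. So it suffices to show that $(\fl'_\C\otimes E)^A$ has no nonzero nilpotent element. Given one, clear denominators and let $x\in\fl'_\C$ be its leading coefficient in the lexicographic order. Then $x$ is a nonzero nilpotent eigenvector of~$A$. But $[x,\bar x]\in(\fl'_\C)^A=0$, so $\ad x$ is normal, a contradiction.

A maximal split torus is described by the index of the group, through the equations stated in Section~\ref{Intro}; see \cite[\S2.5]{tits}. By \cite[Table~II]{tits}, the circled orbits in an isotropic index of exceptional type are those in rows 1--23, and in type ${}^3D_4$ they are those in rows 27 and~29.
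\end{proof}

The columns $\fl'$, $\Phi$, $m_\alpha$ of the table are obtained by restricting the roots of $\g$ to~$\fs$. The rows with $\fs=\ft$ clearly occur. The next three examples show that the other rows 1--23 occur as well. The groups used are familiar from the fine gradings in~\cite{ekbook,de}.

\begin{example}\label{Eg1}
Consider rows 3, 5, 7--9, 12--14, 16, 19, 21 and~22. Let $w$ be the longest element of the Weyl group of~$\fl'$. In rows 5, 8, 9 let $\theta$ be the product of $w$ and the diagram involution, and otherwise let $\theta=w$. In each case $\theta$ is $+1$ on $\fs$ and $-1$ on its orthogonal complement in~$\ft$. Extend $\theta$ to an automorphism of $\g$ and let $T\subset\Inn(\g)$ be the maximal torus with Lie algebra~$\ft$. Then $\theta$ and $T^\theta$ generate an abelian group. Its fixed point set is $\fs$, provided that no root is trivial on~$T^\theta$.

A root trivial on $T^\theta$ has the form $\alpha=\gamma-\theta\gamma$ with $\gamma$ in the root lattice. It is therefore a root of $\fl'$, and $\langle\alpha,\beta^\vee\rangle=2\langle\gamma,\beta^\vee\rangle$ is even for all roots $\beta$ of~$\fl'$. For the algebras $\fl'$ at hand this forces $\alpha$ to belong to an ideal of type $A_1$, so we are in row 12 or~14. Then one of the numbers $\langle\gamma,\alpha_i^\vee\rangle$, $i=2,5,7$, is $\pm1$ and the other two vanish. This is impossible, since $\frac12(\alpha_2+\alpha_5+\alpha_7)$ lies in the weight lattice of~$\Le_7$.
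\end{example}

\begin{example}\label{Eg2}
In rows 5, 12 and 19, differences of simple roots of $\Phi$ are not roots. So \eqref{EqDim} and Lemma~\ref{LmFrame} give a multisymmetric subalgebra $\Lf_4$ with root system~$\Phi$. The corresponding connected subgroup of $\Inn(\g)$ is isomorphic to $\Aut(\Lf_4)$. By row~3 and Lemma~\ref{LmClosure}, the line in $\Lf_4$ defined by the coroot of a short root is multisymmetric in~$\g$. If $m=2,4,8$ is the multiplicity of the short roots of $\Phi$, the weights of this line have multiplicities $8m$ and $6+m$. By Lemma~\ref{LmTits} we have obtained rows 10, 17 and~23.
\end{example}

\begin{example}\label{Eg3}
Let $\omega=e^{2\pi i/3}$ and let $a,b\in{\rm SU}(3)$ have commutator~$\omega$. They fix no nonzero vector of $\su(3)$. The simply connected group ${\rm E}_6$ contains $H={\rm SU}(3)^3/\langle(\omega,\omega,\omega)\rangle$, whose complexified isotropy representation is the sum of $\C^3\otimes\C^3\otimes\C^3$ and its dual. The elements $(a,\bar a,1)$ and $(b,\bar b,1)$ commute in $\Inn(\Le_6)$. Together with a maximal torus of the third factor they give row~6. The elements $(a,a,a)$, $(b,b,b)$ and the centre of $H$ generate an abelian subgroup of ${\rm E}_6$ which fixes no nonzero vector of~$\Le_6$. In rows 15 and 20 we have $\fl=\fs+\Le_6$, so this subgroup and $S$ together have fixed point set~$\fs$.
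\end{example}

For the classical algebras we use the usual description of gradings by projective representations, cf.~\cite{ekbook}.

\begin{proposition}\label{PropClassical}
Let $\g$ be one of the simple algebras $\su(N)$, $\so(N)$, $\spp(N/2)$. Up to conjugacy, its nonzero abelian multisymmetric subalgebras are the one in row~27 (for $\g=\so(8)$) and those whose weights on $V=\C^N$ are as follows.
\begin{enumerate}
\item[(a)] The weights are $\varepsilon_1,\dots,\varepsilon_n$, $n\ge2$, subject only to $\sum\varepsilon_i=0$, each with multiplicity $m=N/n$. Here $\g=\su(N)$.
\item[(b)] The weights are $\pm\varepsilon_1,\dots,\pm\varepsilon_n$, $n\ge1$, each with multiplicity $m$, and $0$ with multiplicity~$mq$. Here the $\varepsilon_i$ are linearly independent, $m$ is a power of $2$, and $q=0$ if $\g$ is symplectic and $m=1$.
\end{enumerate}
For $\g=\so(8)$ these are rows 24--29.
\end{proposition}

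\begin{proof}
Let $\fs=\g^A$ with $A$ finite. For $\so(8)$ we may assume $A\subset{\rm PO}(8)$, by Lemma~\ref{LmTits} and since row~29 is of type~(b). Let $A_0$ be the group of inner elements of $A$ if $\g=\su(N)$, and $A_0=A$ otherwise. Then $A_0$ acts projectively on $V$, preserving the weight spaces~$V_\lambda$. All irreducible constituents have the same dimension $m$, where $m^2$ is the index of the radical of the commutator pairing on~$A_0$.

If $\g=\su(N)$ and $A=A_0$, then $\g^A=\fs$ forces the $V_\lambda$ to be irreducible and $\fs$ to be the centre of~$\fl$. This is~(a). In the other cases the commutator pairing takes the values $\pm1$; for $\su(N)$ this holds because an outer element of $A$ is given by an antilinear map. So $m$ is a power of~$2$. For $\lambda\ne0$, each $A_0$-fixed element of $\fu(V_\lambda)$ extends to an $A$-fixed element of $\g$ supported on $V_\lambda+V_{-\lambda}$. Hence these $V_\lambda$ are irreducible and the nonzero weights, taken up to sign, are linearly independent. If $\g$ is symplectic and $m=1$, then $A$ lifts to an abelian subgroup of ${\rm Sp}(N/2)$, which lies in a maximal torus. This gives~(b).

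Conversely, for (a) write $V=\C^m\otimes\C^n$. Take two unitary matrices with commutator $e^{2\pi i/m}$ on the first factor and the diagonal torus on the second. For (b) write $V=\C^m\otimes\C^{2n+q}$ and take ${\rm SO}(2)^n\times\{\pm1\}^q$ on the second factor. On the first take a tensor product of copies of the dihedral group of order $8$ in ${\rm O}(2)$. In the symplectic case with $m>1$, replace one copy by the quaternion group; in the unitary case, adjoin complex conjugation. The resulting subgroup of $\Aut(\g)$ is abelian with fixed point set~$\fs$. In the symplectic case with $m=1$ we have $\fs=\ft$.

For $\so(8)$, the values $(m,n)=(1,4),(1,3),(1,2),(1,1),(2,1)$ give rows 24, 25, 26, 28, 29. Triality takes the cases $(2,2)$ and $(4,1)$ to rows 26 and~28. Row~27 is the Cartan subalgebra of the fixed point set $\g_2$ of triality.
\end{proof}

\section{Subalgebras with a given Cartan subalgebra}\label{Conjugacy}

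We keep the notation of Section~\ref{Prelim}. For $j=1$ the following is the conjugacy theorem of Malcev and Kostant~\cite{kostant59} for $\mathfrak{sl}_2$-triples, and we extend the open orbit argument used there.

\begin{proposition}\label{PropRigid}
Two frames $(e_1,\dots,e_{j-1},e_j)$ and $(e_1,\dots,e_{j-1},e_j')$ for the same roots are conjugate under an automorphism of $\g$ which fixes $\fs$ pointwise.
\end{proposition}

\begin{proof}
In this proof we write $ex$ for $[e,x]$. Let
\[
\fl_j=\{y\in\fl_\C\mid e_iy=0\text{ for all }i<j\}.
\]
Its elements have weight zero, so they also commute with $f_1,\dots,f_{j-1}$. The corresponding connected algebraic group $L_j\subset\Inn(\g_\C)$ thus acts on $V_j$, which contains $e_j$ and~$e_j'$.

It suffices to find $g\in L_j$ with $ge_j=e_j'$. Indeed, then $gf_j=f_j'$, since two members of an $\mathfrak{sl}_2$-triple determine the third. So $g$ and its complex conjugate $\bar g$ agree on $\fs$ and on all $e_i,f_i$. Write $g=u\exp(\sqrt{-1}\ad X)$ with $u\in\Inn(\g)$ and $X\in\g$. Then $\bar g^{-1}g=\exp(2\sqrt{-1}\ad X)$ fixes these elements. Hence $X$ commutes with them, and $u$ is the required automorphism.

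\emph{The normal space of the orbit.} Let $x_j\in V_j$ be orthogonal to the tangent space $e_j\fl_j$ of the orbit $L_je_j$. Then $f_jx_j$ lies in the orthogonal complement of $\fl_j$ in $\fl_\C$, which is $\sum_{i<j}f_i\g_{\beta_i}$. So there is a relation
\begin{equation}\label{EqCycle}
f_1x_1+\dots+f_jx_j=0,\qquad x_i\in\g_{\beta_i}.
\end{equation}
Let $\fn$ be the Lie algebra generated by $f_1,\dots,f_j$ and let $U$ be its enveloping algebra. Then $U$ is the free algebra on the $f_i$ modulo the Serre elements
\[
r_{ab}=(\ad f_a)^{1-\langle\beta_b,\beta_a^\vee\rangle}f_b=\sum_if_i\,r_{ab}^i\qquad(a\ne b),
\]
where the second equation, taken in the free algebra, defines~$r_{ab}^i$. This presentation gives the beginning of a free resolution of right $U$-modules,
\[
\bigoplus_{a\ne b}U\xrightarrow{\ (r_{ab}^i)\ }\bigoplus_iU\xrightarrow{\ (f_i)\ }U\longrightarrow\C\longrightarrow0 .
\]
Hence \eqref{EqCycle} defines a class of $\fs$-weight zero in $H_1(\fn,\g_\C)$. By Kostant's theorem~\cite{kostant61}, the weights of $H_1(\fn,\cdot)$ with coefficients in an irreducible module of highest weight $\lambda$ are the $s_{\beta_i}(\lambda+\rho)-\rho$. None of them is zero, because $-\beta_i$ is not dominant. So the class vanishes, and
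\begin{equation}\label{EqBoundary}
x_j=\sum_{a\ne b}r_{ab}^j\,z_{ab},
\end{equation}
where $z_{ab}\in\g_\C$ has weight $\beta_b+(1-\langle\beta_b,\beta_a^\vee\rangle)\beta_a=s_{\beta_a}(\beta_b-\beta_a)$. In particular, $z_{ab}=0$ unless $\beta_b-\beta_a\in\Phi$.

If $\beta_a$ and $\beta_b$ are not orthogonal, then $|\beta_b-\beta_a|^2$ is $3$, $5$ or $7$ times the smaller of $|\beta_a|^2$ and $|\beta_b|^2$. So their difference can be a root only if $\Phi=G_2$, $j=2$ and both roots are short. We call this the special case.

\emph{The general case.} Only orthogonal pairs contribute to \eqref{EqBoundary}, and for them $r_{ab}=f_af_b-f_bf_a$. Thus $x_j$ lies in the sum of the spaces $f_a\g_\C$ with $a<j$ and $\beta_a\perp\beta_j$. For these $a$, the vector $x_j$ is killed by $f_a$ and by $\beta_a^\vee$, hence by~$e_a$. So it is orthogonal to $f_a\g_\C$, and $x_j=0$. Therefore $L_je_j$ is Zariski open in~$V_j$. The same holds for $L_je_j'$, so the two orbits coincide.

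\emph{The special case.} By Section~\ref{Constructions} we are in row 1, 6, 20 or~27. In row~1 we have $V_2=0$, so there is no frame. In row~27 the frames define two homomorphisms $\su(3)\to\so(8)$ which agree on a Cartan subalgebra. They have the same character, so they are conjugate under ${\rm O}(8)$.

In rows 6 and 20 the long roots have multiplicity one and the short roots have multiplicity $m\ge9$. By \eqref{EqBoundary}, $x_2$ lies in
\[
f_1^2\,\g_{2\beta_1+\beta_2}+r_{21}^2\,\g_{\beta_1+2\beta_2}.
\]
This space has dimension at most two. It is not contained in $V_2$, since $\langle2\beta_1+\beta_2,\beta_1^\vee\rangle=3$ implies $f_1^3\g_{2\beta_1+\beta_2}\ne0$. So the orbits of $e_2$ and $e_2'$ have codimension at most one in~$V_2$. By Serre's relations, both lie in the zero set of the quadratic form
\[
q\colon\g_{\beta_2}\to\g_{\beta_1+2\beta_2}\cong\C,\qquad q(x)=[x,[x,e_1]].
\]
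Its polarization is $[x,[y,e_1]]$, as $2\beta_2\notin\Phi$. We claim that $q$ is nondegenerate. The map $\ad e_1\colon\g_{\beta_2}\to\g_{\beta_1+\beta_2}$ is bijective by $\mathfrak{sl}_2$-theory, so the radical of $q$ is $\{x\in\g_{\beta_2}\mid[x,\g_{\beta_1+\beta_2}]=0\}$. This space is $Q$-invariant. But for a weight vector $x$ of $Q$, Lemma~\ref{LmRoots}(1) shows that $\ad x$ maps $\g_{\beta_1+\beta_2}$ onto $\g_{\beta_1+2\beta_2}$. This proves the claim. As $V_2$ has codimension at most one in $\g_{\beta_2}$, the rank of $q|_{V_2}$ is at least $m-2\ge3$. Its zero set is thus an irreducible hypersurface in~$V_2$. Both orbits are dense and open in it, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThTorus}]
We may assume $\fs\ne0$. If $\fk$ is multisymmetric, so is $\fs$, by Lemma~\ref{LmClosure}. Conversely, let $\fs$ be multisymmetric, choose $Q$ as in \eqref{EqQ} and let $(e_1,\dots,e_p)$ be a frame defining~$\fk$. Suppose that $(e_1,\dots,e_{j-1})$ is homogeneous. Since $0\ne e_j\in V_j$, Lemma~\ref{LmFrame} gives a homogeneous extension $(e_1,\dots,e_{j-1},e_j')$. By Proposition~\ref{PropRigid} we may conjugate the whole frame so that $e_j=e_j'$. After $p$ steps the frame is homogeneous, and $\fk$ is multisymmetric by Lemma~\ref{LmFrame}. The same induction shows that any two frames for $\beta_1,\dots,\beta_p$ are conjugate.
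\end{proof}

\section{The classification in the exceptional and {\rm Spin(8)} cases}\label{Classification}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
The first statement follows from Theorem~\ref{ThTorus} and Section~\ref{Constructions}. Different rows are not conjugate, as their data $(\Phi,m_\alpha)$ differ. If two subalgebras with Cartan subalgebra $\fs$ are conjugate, they are conjugate by an automorphism preserving $\fs$, so their root systems lie in one orbit of $\Aut(\Phi)$. In row~24 all of $\Aut(\Phi)$ is induced by $\Aut(\g)$. In the other rows $\Aut(\Phi)=\pm W(\Phi)$ has the same orbits on subsystems as $W(\Phi)$. So the converse follows from Lemma~\ref{LmRoots}(2) and Theorem~\ref{ThTorus}.

It remains to decide which subsystems have a frame. For $\fs=\ft$ these are the closed ones. In the other rows it suffices, by Lemma~\ref{LmFrame}, that the right hand side of \eqref{EqDim} be positive for all~$j$. Note that $\beta_j-\beta_i$ is longer than both $\beta_i$ and~$\beta_j$. So there is nothing to check for $A_1$, $BC_1$ and~$A_2$. For $BC_2$ the sum has at most one term, and the multiplicities decrease strictly with the length. In the remaining rows, a term of the sum is nonzero only if $\beta_i$ and $\beta_j$ are short with long difference, and then it equals~$1$. The sum is at most $1$ for $G_2$ and at most $3$ in any case. This settles all rows except 5 and~25, where short roots have multiplicity~$2$.

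In these two rows the sum counts the short $\beta_i$, $i<j$, orthogonal to~$\beta_j$. Two nonproportional short roots orthogonal to a third short root are orthogonal to each other. So condition~(2) is sufficient. Conversely, suppose that $(e_1,e_2,e_3)$ is a frame for mutually orthogonal short roots. For $k=2,3$ choose $0\neq z_k\in\g_{\beta_1+\beta_k}$ and put $y_k=[f_k,z_k]\in\g_{\beta_1}$. Then $[e_k,y_k]\ne0$ and $[e_k,e_1]=0$. Also $[e_2,y_3]=[e_3,y_2]=0$, since $\beta_1+\beta_2+\beta_3\notin\Phi$. Hence $e_1,y_2,y_3$ are linearly independent, contradicting $m_{\beta_1}=2$.

Finally we count. The subsystems of a reduced root system correspond to the reflection subgroups of its Weyl group. For $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ there are $7$, $37$, $21$, $47$, $77$ classes of these~\cite{dpr}. Let a tilde mark components consisting of short roots. The only nonclosed class in $G_2$ is~$\tilde A_2$. Those in $F_4$ are
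\begin{gather*}
3\tilde A_1,\quad4\tilde A_1,\quad B_2+2\tilde A_1,\quad\tilde D_4,\quad2\tilde A_1,\quad2\tilde A_1+A_1,\quad2\tilde A_1+2A_1,\\
\tilde A_3,\quad\tilde A_3+A_1,\quad B_2+\tilde A_1,\quad2B_2,\quad B_3+\tilde A_1,\quad C_4,
\end{gather*}
and exactly the first four violate~(2). Sorted by rank, there are $1+2+5+5$ classes in $B_3$ and in $C_3$, of which $3\tilde A_1$ is excluded in row~25. There are $1+3+6$ in $BC_2$, $1+2+3$ in $B_2$, and $1+1+2+2+2$ in $D_4$ up to $\Aut(D_4)$. The cases $A_1$, $BC_1$, $A_2$ are clear.
\end{proof}

To prescribe $\Gamma$ we need the weights of all groups $Q$ as in~\eqref{EqQ}. Systems of weights of this kind also appear in the theory of Lie tori~\cite{abfp}. We compute them directly.

\begin{lemma}\label{LmWeights}
Let $\g$ be exceptional, let $\fs$ be as in Table~\ref{TMain} with $\dim\fs\ge2$, and let $Q$ satisfy~\eqref{EqQ}. The character group of $Q$ can be identified with $\Z\Phi\oplus M$ in such a way that $M$ is the character group of $Q/S$ and $R_\alpha=\{\alpha\}\times M_\alpha$, with $M$ and $M_\alpha$ as in Section~\ref{Intro}.
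\end{lemma}

\begin{proof}
In this proof $M$ denotes the character group of $Q/S$; that of $S$ is~$\Z\Phi$. Choosing an element of $R_\alpha$ for each simple root of $\Phi$ splits the character group of $Q$ as $\Z\Phi\oplus M$. Define $M_\alpha$ by $R_\alpha=\{\alpha\}\times M_\alpha$. Then $|M_\alpha|=m_\alpha$. The sets $M_\alpha$ generate $M$, since the $\g_\alpha$ generate~$\g_\C$. By Lemma~\ref{LmRoots}(3), applied to the chosen elements, $M_\alpha$ depends only on the length of $\alpha$, and it contains $0$ if $\alpha/2\notin\Phi$. The same lemma now gives
\begin{equation}\label{EqRefl}
y-\langle\beta,\alpha^\vee\rangle x\in M_\beta\qquad\text{for }x\in M_\alpha,\ y\in M_\beta.
\end{equation}
Write $M_s$, $M_m$, $M_l$ for the sets attached to short, middle and long roots. If $\fs=\ft$, all $M_\alpha$ are $\{0\}$ and we are done.

We shall use the following observation. Suppose that $\fl'$ acts on $\g_\alpha$ through the vector representation of an ideal $\so(n)$. Then $Q$ preserves the invariant quadratic form up to a character, so the form pairs each weight line with exactly one weight line. If two different lines were paired, the infinitesimal rotation of their span would be a $Q$-fixed element of~$\fl'_\C$. Hence the weight lines are orthogonal and not isotropic, and $2x$ is the same for all $x\in M_\alpha$.

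\emph{Let $\Phi$ be reduced.} Two short roots form an angle of $60^\circ$, so $M_s$ is a subgroup by~\eqref{EqRefl}. If there are longer roots, then $M_l=\{0\}$, and \eqref{EqRefl} gives $2M_s=0$ for $F_4$ and $C_3$, and $3M_s=0$ for~$G_2$. In row~7 the observation gives $2M_s=0$. So $M=M_s$ is as stated.

\emph{Let $\Phi=BC_2$} and $M_l=\{c\}$. By \eqref{EqRefl},
\[
2x=0\ \text{ for }x\in M_m,\qquad M_m+c=M_m,\qquad M_s+M_m=M_s .
\]
So $M_m$ generates a group $H\cong\Z_2^r$ with $c\in H\subset M_s$. For short $\alpha$ we have $\g_{2\alpha}=[\g_\alpha,\g_\alpha]$, so $c$ is a sum of two different elements of~$M_s$. We claim that $H=M_s$. In row~8 this follows from $|M_m|=6$ and $|M_s|=8$.

In rows 14 and 21 the centralizer of $S$ in $\Aut(\g)$ is $SL'$, where $L'$ is the connected group with Lie algebra~$\fl'$. Thus $Q=S(Q\cap L')$. The universal cover of $L'$ is ${\rm Spin}(8)\times{\rm Sp}(1)$ or ${\rm Spin}(12)$, respectively. It acts on the middle root spaces by the vector representation. On the short root spaces it acts by a half-spin representation, tensored with $\C^2$ in row~14. By the observation, $q\in Q\cap L'$ acts on a middle root space as a diagonal special orthogonal matrix, whose entries are the values $x(q)$, $x\in M_m$, up to a common sign. The lifts of two such matrices to the spin group commute if and only if the number of positions where both have the entry $-1$ is even. Hence all these lifts commute if and only if
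\begin{equation}\label{EqCode}
\sum_{x\in M_m}P(x)=0\quad\text{for all polynomials $P\colon H\to\Z_2$ of degree at most }2.
\end{equation}
Note that the corresponding sum over all of $H$ vanishes for $r\ge3$.

In row~14, suppose $r=3$. Then $M_m=H$ and \eqref{EqCode} holds. Since $Q$ acts commutatively on the short root spaces, the ${\rm Sp}(1)$-components commute as well. They then fix a nonzero vector of $\spp(1)\subset\fl'$, a contradiction. So $r=4$. In row~21, \eqref{EqCode} holds because $Q$ acts commutatively on the short root spaces. If $r=4$, it would also hold for the four points of $H\setminus M_m$. But some polynomial of degree at most $2$ is nonzero at exactly one of any four points. So $r=5$, and the claim follows.

Thus $M=M_s=H$ and $c\ne0$. The image of $M_m$ in $M/\langle c\rangle\cong\Z_2^{r-1}$ spans, contains $0$, and has $3$, $4$, $6$ elements for $r=3,4,5$. In the first two cases it consists of $0$ and a basis. In the last case apply \eqref{EqCode} to $P=\lambda\mu$, where $\lambda,\mu$ are linear with $\lambda(c)=1$ and $\mu(c)=0$. It shows that the six elements have sum zero, so they are $0$, a basis, and the sum of this basis.
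\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThGamma}]
Let $Q$ satisfy~\eqref{EqQ}. Identify $\Gamma$ with its dual group. Then embeddings $\Gamma\to Q$ correspond to epimorphisms $\varphi\colon\Z\Phi\oplus M\to\Gamma$, and $\g_\C^\Gamma$ is the sum of the weight spaces with weight in $\ker\varphi$. By Lemma~\ref{LmRoots}(4) and $M_s=M$, the weights of $Q$ on $\fl_\C$ are exactly the elements of~$M$. So $\fs$ is a Cartan subalgebra of $\g^\Gamma$ if and only if $\varphi$ is injective on~$M$. In that case the roots of $\g^\Gamma$ are given by the formula in the theorem. By Theorem~\ref{ThTorus} the condition is therefore sufficient. It is necessary, because $Q=AS$ satisfies \eqref{EqQ} whenever $\fk=\g^A$.

Now let $A$ be generated by $\sigma$ and~$\tau$. We may assume that $\tau$ is conjugation by an element $t$ of the simply connected group~$G$. Then $\sigma(t)=zt$ with $z$ central. If $\sigma$ is outer, it inverts the centre $\Z_3$ of ${\rm E}_6$, and we can achieve $z=1$ by multiplying $t$ by a central element. If $z=1$, then $t$ lies in a maximal torus of the connected group $G^\sigma$, so $\rk\g^A=\rk\g^\sigma\ge2$. Otherwise $A$ comes from a pair of elements of ${\rm E}_6$ or ${\rm E}_7$ whose commutator generates the centre. The centralizer of such a pair has rank $2$ or $4$, respectively~\cite{bfm}.
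\end{proof}

\begin{example}\label{EgKlein}
Let $\Gamma=\Z_2\times\Z_2$. Since $M$ embeds into $\Gamma$, either $\fk$ has maximal rank or we are in row 5 or~12. The long roots of $\Phi=F_4$ fall into three classes modulo $2\Z\Phi$, with sum zero. In row~12, $\Delta$ contains all short roots and none, one or all of these classes. So $\fk\subset\Le_7$ is $\so(8)$, $\spp(4)$ or~$\Lf_4$. In row~5 write $\Gamma=\varphi(M)\oplus\Z_2$. The first component of $\varphi$ selects $F_4$ or $C_4$, and the second cuts out the roots fixed by an inner involution. So $\fk\subset\Le_6$ is $\so(9)$, $\spp(3)+\spp(1)$, $\spp(2)+\spp(2)$ or $\so(6)+\R$. These are the seven entries of lower rank in \cite[Table~1]{kollross}.
\end{example}

\section{Formality and equivariant formality}\label{Formality}

For $\g$ simple and $\fs$ abelian and multisymmetric, let $P=\R[\fs]^{W(\Phi)}$, a polynomial ring. Let $I\subset P$ be the ideal generated by the restrictions of the invariant polynomials on $\g$ without constant term. It has finite codimension, and $P/I=\R$ means that restriction is surjective. For centres of Levi subalgebras this surjectivity is characterized in~\cite{dr}. We need a little more.

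\begin{lemma}\label{LmInv}
The ideal $I$ is generated by $\dim\fs$ homogeneous elements. Moreover, $P/I\ne\R$ if and only if $\fs$ belongs to a starred row.
\end{lemma}

\begin{proof}
We have $P/I=\R$ if $\fs=\ft$, and also if $\dim\fs\le1$, by means of the Killing form. In the other cases of type (a) or (b) in Proposition~\ref{PropClassical}, $W(\Phi)$ is the group of all permutations, respectively signed permutations, of the~$\varepsilon_i$. Then $P$ is generated by power sums, which are multiples of traces on~$V$.

In the remaining rows we use the traces $T_d=\sum m_\alpha\alpha^d\in I$ of the adjoint representation, for even~$d$. Always $T_2\neq0$. Let $\Phi=F_4$ or $G_2$, and put $\nu=2$ or $3$, respectively. Let $\Sigma_d$ and $\Sigma_d'$ be the sums of $\alpha^d$ over the long and over the short roots. The $\Sigma_d$ with $d=2,6,8,12$, respectively $d=2,6$, generate $P$, see~\cite{mehta}. The symmetry of the Coxeter graph defines an orthogonal involution of $\fs$ which normalizes $W(\Phi)$ and takes $\Sigma_d$ to $\nu^{d/2}\Sigma_d'$. Hence, modulo decomposable elements,
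\[
T_d\equiv(1\pm m\nu^{-d/2})\Sigma_d
\]
in these degrees, where $m$ is the multiplicity of the short roots. So $I$ contains a full set of generators of $P$ in rows 5, 6, 12 and~27, and generators of degrees $2,8,12$ in row~19. In row~13, with roots $\pm x_i\pm x_j$ and $\pm2x_i$, we have $T_2=0$ and $T_6=-864$ at the point $(1,\omega,\omega^2)$. So here $I$ contains generators of degrees $2$ and~$6$.

This covers all unstarred rows. The starred rows other than 13 and 19 have rank two. So in every starred row $I$ contains all generators of $P$ but at most one. The quotient by these is a principal ideal domain, and $I$ is generated by $\dim\fs$ elements. Finally, $P$ has a generator of degree $3$ in row~7, of degree $4$ in rows 8, 13, 14, 21, and of degree $6$ in rows 19 and~20. The invariants of $\Le_6$, $\Le_7$, $\Le_8$ of degree less than $5$, $6$, $8$, respectively, are polynomials in the Killing form. Hence $P/I\ne\R$ in these rows.
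\end{proof}

The passage from invariants to topology is standard, cf.\ \cite{gn,cf}.

\begin{proof}[Proof of Theorem~\ref{ThFormal}]
Let $S\subset K$ be a maximal torus with Weyl group $W_K$, and let $W=N_G(S)/Z_G(S)$. Define $P=\R[\fs]^W$ and $I\subset P$ as above. The algebra $\fk$ is the sum of a central subalgebra of $\g$ and of one diagonally embedded copy of $\g_i^{A_i}$ for each $A$-orbit of simple ideals. By Lemmas~\ref{LmClosure} and~\ref{LmRoots}(2), $W$ is the product of the corresponding groups $W(\Phi_i)$. Likewise $P$ is the tensor product of the rings $P_i$ and the polynomial ring of the central part, and $I$ is generated by the ideals $I_i$ and the linear forms on the central part. By Lemma~\ref{LmInv}, $I$ is generated by $\dim\fs$ homogeneous elements, and $P/I=\R$ if and only if no starred row occurs.

The Cartan model of $G/K$ is $\R[\fs]^{W_K}\otimes\Lambda(y_1,\dots,y_{\rk G})$, where the $dy_k$ are the restrictions of basic invariants of~$\g$, see~\cite{ghv}. We can choose $\dim\fs$ of the $dy_k$ which generate~$I$. They form a regular sequence in $\R[\fs]^{W_K}$, which is a free $P$-module of rank $[W:W_K]$. After a change of variables the other $y_k$ are closed. So the model is the tensor product of the Koszul complex of a regular sequence and an exterior algebra with zero differential. It is therefore formal, and
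\[
\dim H^*(G/K)=2^{\rk G-\rk K}\,[W:W_K]\,\dim P/I .
\]
The fixed point set of $S$ on $G/K$ is $N_G(S)/N_K(S)$. It consists of $[W:W_K]$ copies of the connected group $Z_G(S)/S$, so its total Betti number is $2^{\rk G-\rk K}[W:W_K]$. The action of $K$ is equivariantly formal if and only if these two numbers agree, see \cite[p.~46]{hsiang} and~\cite{gn}. This proves the criterion.

If $A$ is generated by two elements, so is each~$A_i$. The closed subgroup $Q$ of $\Aut(\g_i)$ generated by $A_i$ and the torus $S_i$ satisfies \eqref{EqQ}, and the finite group $Q/S_i$ is generated by two elements. In the starred rows it needs at least three, by Lemma~\ref{LmWeights}. On the other hand, in row~19 let $\varphi$ be the projection onto $M=\Z_2^3$. Then $\Delta=\Phi$, and Theorem~\ref{ThGamma} gives the space ${\rm E}_8/{\rm F}_4$.
\end{proof}

\end{document}
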